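# Flow Fluctuations and Slow Relaxation in the Rule-184 Traffic Model with a Blockage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rule-184 cellular automaton on a ring of $L$ sites with one stochastic blockage. Yukawa, Kikuchi and Tadaki found a free, a flow-constant and a jam phase in this model, and gave the mean flow for $L\to\infty$. We obtain all long-time cumulants of the flow exactly, for every size, concentration and transmission rate. The variance per unit time is of order one in the flow-constant phase. In the other two phases it is of order $L^{-3/2}$, and the cumulants take the Kardar–Parisi–Zhang form, although only one site is random. At the phase boundary we find the finite-size scaling functions explicitly. We also prove that the mixing time is of order $L$ in the flow-constant phase and $L^{5/2}$ in the other two, and we determine its order throughout the crossover.

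## 1. Introduction

The throughput of a road is often decided at a single bottleneck. In the fluid description of traffic, a queue forms once the demand exceeds the capacity of that point [1]. This description gives the mean flow. It does not say how strongly the flow fluctuates, or how long the road remembers a disturbance. Such questions require a model with individual cars.

Yukawa, Kikuchi and Tadaki [2] introduced one of the simplest. Cars follow the deterministic rule-184 automaton, except at one site which lets them through with probability $r$. These authors argued that the flow of an infinite ring at concentration $\rho$ is $\min\{\rho,\rho_c,1-\rho\}$, with $\rho_c=r/(1+r)$. From simulations they proposed finite-size scaling laws with exponent $-1/2$, leaving three scaling functions undetermined.

Later work has concentrated on the steady state. Tilstra and Ernst [3] obtained profiles and finite-size corrections within an improved mean-field approximation. Scoppola, Lancia and Mariani [4] solved the half-filled ring. For different update rules, the steady state was found at all concentrations by Schütz [5] and by Hinrichsen and Sandow [6].

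More is known about the dynamics of the totally asymmetric simple exclusion process (TASEP) without a blockage, in which every jump is random. Derrida and Lebowitz [7] computed its current cumulants, whose scaling form is characteristic of the Kardar–Parisi–Zhang (KPZ) class. Schmid and Sly [8] proved that at fixed concentration it mixes in a time of order $L^{3/2}$.

Here we solve both problems for the automaton with a blockage. The main results are the cumulant formula (3.5), its limits (3.7), (3.13) and (3.15), and the mixing time

$$t_{\rm mix}\asymp L+L^{5/2}(\rho_c-\rho)_+^3\qquad(\rho\le 1/2),$$

which holds uniformly for $\rho$ bounded away from zero. To our knowledge these results are new.

In §2 we reduce the automaton to a recursion for one variable. Section 3 treats finite rings, the thermodynamic limit, the critical region and the relaxation, in that order. Section 4 compares the results with related work.

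## 2. Model Dynamics

There are $N$ cars on a ring of $L\ge3$ sites, with $0<N<L$. At each step, all cars with an empty site ahead advance together. The car on site $0$ also needs $\omega_t=1$, where the $\omega_t\in\{0,1\}$ are independent with mean $r\in(0,1)$. We write

$$q=1-r,\qquad M=\min(N,L-N),\qquad K=L-2M,$$

$$\rho=\frac ML,\qquad \delta=\rho_c-\rho,\qquad s^2=\frac{rq}{(1+r)^3},\qquad \kappa^2=\rho(1-\rho)(1-2\rho).$$

Thus $\rho$ is the concentration of cars or of holes, whichever is smaller. The free and jam phases both have $\delta>0$, and the flow-constant phase has $\delta<0$. At $\rho=\rho_c$ we have $\kappa=s$.

Let $H_t(i)$ count the jumps from $i$ to $i+1$. Choose its additive constants so that site $i$ has occupation $H_t(i-1)-H_t(i)$. Then $H_t(i+L)=H_t(i)-N$, and away from the blockage

$$H_{t+1}(i)=\min\{H_t(i-1),\,H_t(i+1)+1\}.\tag{2.1}$$

At the blockage the minimum also includes $H_t(i)+\omega_{t+1}$. Put $Q(t)=H_t(0)$.

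By (2.1), the quantity $U_t(i)=2H_t(i)+i-t$ satisfies $U_{t+1}(i)\le\min_\pm U_t(i\pm1)$, with equality away from the blockage. For $t\ge L$ and $0\le i\le L$, it follows that

$$U_t(i)\le\min\{U_{t-i}(0),\,U_{t-L+i}(L)\}.$$

To see that equality holds, follow minimizing neighbours backward from $(t,i)$ until site $0$, site $L$ or time $0$ is reached. The value of $U$ is constant on this path. Its endpoint can be joined by forward diagonal steps to $(t-i,0)$ or to $(t-L+i,L)$. For an endpoint $(0,j)$ this is because $t\ge L$ forces $j\le t-i$ or $L-j\le t-L+i$. Hence

$$H_t(i)=\min\{Q(t-i),\ Q(t-L+i)+L-i-N\}.\tag{2.2}$$

Substitution in the rule at the blockage gives, for $t>L$ and any initial configuration,

$$Q(t)=\min\{Q(t-1)+\omega_t,\ Q(t-2)+1,\ Q(t-L)+M\}.\tag{2.3}$$

We shift the clock by $L$, so that (2.3) holds for $t\ge1$.

Let $\sigma_t=Q(t)-Q(t-1)$, and call the last $L-1$ values of $\sigma$ the *record*. By (2.2) the record determines the configuration. It has at most $M$ ones, no two of them adjacent. Equation (2.3) says that $\sigma_t=\omega_t(1-\sigma_{t-1})$ unless the preceding record already has $M$ ones, in which case $\sigma_t=0$.

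The records form a finite irreducible aperiodic Markov chain. By the Perron–Frobenius theorem,

$$\lambda(\gamma)=\lim_{t\to\infty}t^{-1}\log\langle e^{\gamma Q(t)}\rangle\tag{2.4}$$

is real analytic and independent of the initial state. Its derivatives at zero are the cumulants of $Q(t)$ per unit time.

We study the following quantities.

- The flow is $J=\lambda'(0)$, and its variance per unit time is $D=\lambda''(0)$.
- For $N<L/2$ the mean speed is $v=J/\rho$.
- The width of the jam is the distance from the blockage back to the farthest car that is blocked by another car, or zero if there is none. Its steady-state mean and variance are $h$ and $\Delta h^2$, as in [2].
- The mixing time $t_{\rm mix}$ is the first time at which, from every initial configuration, the law of the configuration is within $1/4$ of the steady state in total variation.

In asymptotic statements $r$ is fixed and $\rho\ge\varepsilon$ for a fixed $\varepsilon>0$. The positive constants $c,C$ do not depend on $L$, and $\asymp$ means equality up to such factors.

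## 3. Results

### 3.1. Exact Solution for Finite Rings

We begin with the steady state. Call $\sigma_t=\omega_t(1-\sigma_{t-1})$ the *unrestricted process*. In its steady state, a word $a_1\dots a_n$ with $k$ nonadjacent ones has probability

$$P(a)=r^kq^{\,n-1-2k+a_1+a_n}/(1+r).$$

Give the records the weights

$$\pi(a)\propto\begin{cases}P(a),&k<M,\\ q^{\,2-a_1-a_{L-1}}P(a),&k=M,\end{cases}\tag{3.1}$$

and append one letter according to (2.3). The resulting word has weight $P(a)$ if it has fewer than $M$ ones, and $r^Mq^{K+a_1a_L}/(1+r)$ otherwise. These weights and $\pi$ are invariant under reversal of the word. The last $L-1$ letters therefore have law $\pi$ again, so $\pi$ is the steady state.

Next we compute $\lambda$. For $K=0$ the last term of (2.3) is redundant. Then $\lambda$ equals the function $\lambda_\infty$ of the unrestricted process, which is given by

$$qe^{-\lambda_\infty}+re^{\gamma-2\lambda_\infty}=1.\tag{3.2}$$

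Suppose now that $K\ge1$. Call $t$ *idle* if $\sigma_{t-1}=\sigma_t=0$. Let $\tau_j$ be the successive idle times and put $n_j=Q(\tau_j)$. Each passage occupies two steps, so $\tau_j=j+2n_j+\text{const}$.

By (2.3), passage number $p$ must come at least $L$ steps after passage number $p-M$. Equivalently, at least $K$ idle times must separate them. Hence $(n_1,\dots,n_K)$ is followed by $(n_2,\dots,n_K,n')$, where

$$n'=\min\{n_K+\xi,\ n_1+M\},\qquad \Pr(\xi=k)=qr^k\quad(k\ge0).$$

The states satisfy $n_1\le\dots\le n_K\le n_1+M$, so there are finitely many up to a common shift.

We apply a determinantal Bethe ansatz to this chain. Put

$$\varphi(z)=\frac1{z^M(r-z)(1-z)^{K-1}}.$$

For small real $B$, the equation $1+B\varphi(z)=0$ has $M$ roots $\zeta_l$ near $0$. It has $K$ further roots $z_l$, one near $r$ and the rest near $1$. Define

$$F(n)=r^{-n_K}\,\frac{\det\big[(z_l-1)^{k-1}z_l^{\,n_k}\big]_{k,l=1}^K}{\prod_{k<l}(z_l-z_k)}.\tag{3.3}$$

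Summing a geometric series gives

$$\langle (z/r)^{n'}\rangle=r^{-n_K}\,\frac{(z-r)z^{n_1+M}-qz^{n_K}}{z-1}.$$

Insert this in the last row of $F(n_2,\dots,n_K,n')$. For $K\ge2$, the term containing $q$ is proportional to the preceding row and drops out. By the equation for the roots, the remaining entry is $(-1)^{K-1}Bz_l^{n_1}/(z_l-1)$. Moving this row to the top gives

$$\langle F(n_2,\dots,n_K,n')\rangle=\frac{B}{\prod_l(z_l-1)}\,F(n)=\prod_l(1-\zeta_l)\,F(n).$$

The last equality comes from evaluating the polynomial $z^M(z-r)(z-1)^{K-1}+(-1)^KB$ at $z=1$. For $K=1$ the middle factor is $(B-q)/(z_1-1)$, and the final expression is unchanged.

We must check that $F$ is positive. It is a symmetric polynomial in the $z_l$, so it is real and continuous in $B$. The denominator in (3.3) turns the columns into divided differences. At $B=0$ the roots are $1,\dots,1,r$, and the matrix of divided differences is triangular with diagonal $1,\dots,1,r^{n_K}$. Thus $F=1$ at $B=0$, and $F>0$ for small $B$.

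Define two real numbers $\lambda,\gamma$ by

$$e^\lambda=\prod_l(1-\zeta_l),\qquad e^{\gamma-2\lambda}=r^{-1}\prod_lz_l.\tag{3.4}$$

A common unit shift of the $n_k$ multiplies $F$ by $e^{\gamma-2\lambda}$. The martingale $e^{-\lambda j}F(n_{j-K+1},\dots,n_j)$ is therefore within time-independent factors of $e^{\gamma Q(\tau_j)-\lambda\tau_j}$. Stop it at the first idle time after $t$, which is at most $t+2M+1$. We find that $e^{-\lambda t}\langle e^{\gamma Q(t)}\rangle$ stays bounded away from zero and infinity. Hence $\lambda=\lambda(\gamma)$.

To eliminate the roots, write

$$1+B\varphi(z)=\prod_l\Big(1-\frac{\zeta_l}z\Big)\cdot\frac{\prod_l(z-z_l)}{(z-r)(z-1)^{K-1}},$$

and take a circle about $0$ of radius less than $r$. The logarithm of the first factor is analytic outside the circle and vanishes at infinity. That of the second is analytic inside. Integrating $\log(1+B\varphi)$ against $1/(1-z)$ and $1/z$ thus produces the logarithms of the two products in (3.4). We arrive at the exact solution

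$$\boxed{\ \lambda=\oint\frac{dz}{2\pi \mathrm i}\,\frac{\log(1+B\varphi)}{1-z},\qquad \gamma=\oint\frac{dz}{2\pi \mathrm i}\,\frac{(1+z)\log(1+B\varphi)}{z(1-z)}.\ }\tag{3.5}$$

Since $\lambda(\gamma)$ is real analytic, (3.5) remains valid for all real $B$ with $|B\varphi|<1$ on the circle.

Expanding in $B$ gives $\lambda=-\sum_j\lambda_j(-B)^j/j$ and $\gamma=-\sum_j\gamma_j(-B)^j/j$, where

$$\lambda_j=[z^{jM}]\frac{z}{(r-z)^j(1-z)^{j(K-1)+1}},\qquad \gamma_j=[z^{jM}]\frac{1+z}{(r-z)^j(1-z)^{j(K-1)+1}},$$

and $[z^n]$ denotes a Taylor coefficient. Since $\gamma_1>0$, inversion of the series yields every cumulant. The first two are

$$J=\frac{\lambda_1}{\gamma_1},\qquad D=\frac{\lambda_1\gamma_2-\lambda_2\gamma_1}{\gamma_1^3}.\tag{3.6}$$

For a single car these reduce to $J=(L+q/r)^{-1}$ and $D=qJ^3/r^2$, as renewal theory requires.

### 3.2. Thermodynamic Limit

Write $\varphi(z)=\psi(z)(1-z)/(r-z)$, with $\psi(z)=z^{-M}(1-z)^{-K}$. Inside the unit disc $|\psi(z)|\le\psi(|z|)$. On the positive axis $\psi$ decreases up to

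$$u=\frac\rho{1-\rho},\qquad\text{and}\qquad r-u=\frac{(1+r)\delta}{1-\rho}.$$

The transition occurs when this saddle point meets the pole at $r$.

First we treat the flow-constant phase, with $\delta<0$ bounded away from zero. Choose a fixed $r'\in(r,u)$ with $\psi(r')\le e^{-cL}\psi(r)$. Set $B=-1/\varphi(z_0)$, where $z_0$ ranges over a small fixed complex disc about $r$. Then $B\varphi$ is exponentially small on $|z|=r'$.

For $z_0$ sufficiently near $r$, enlarge the contour in (3.5) to this circle. It passes the zero $z_0$ and the pole $r$ of $1+B\varphi$, which gives

$$\gamma-2\lambda=\log\frac{z_0}r+O(e^{-cL}),\qquad \lambda=\log\frac q{1-z_0}+O(e^{-cL}).$$

The remainders are the integrals over $|z|=r'$, so they are analytic and exponentially small on the whole disc. Eliminating $z_0$ and comparing with (3.2), we obtain for each $n$

$$\lambda^{(n)}(0)=\lambda_\infty^{(n)}(0)+O(e^{-cL}).\tag{3.7}$$

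In particular $J\to\rho_c$ and $D\to s^2$.

Next we treat the free and jam phases. We assume only that $\delta\sqrt L\to\infty$, and define

$$T_*=L^{5/2}\delta^3.$$

The logarithmic derivative of $\varphi$ is given by

$$-\frac{\varphi'}\varphi=\frac{(L-M)(r-z)(u-z)-qz}{z(r-z)(1-z)}=\frac{(L-M)(z-w)(z-w')}{z(r-z)(1-z)}.\tag{3.8}$$

The roots satisfy $0<w<u<r<w'<1$. The quadratic equation shows that $u-w$ and $w'-r$ are $O(1/(L\delta))=o(\delta)$.

The function $(\varphi'/\varphi)\log(1+B\varphi)$ is the derivative of $-\mathrm{Li}_2(-B\varphi)$, where $\mathrm{Li}_a(y)=\sum_{j\ge1}y^j/j^a$. Its contour integral therefore vanishes. Adding this integral to $M\gamma-L\lambda$ gives, at any concentration,

$$M\gamma-L\lambda=\oint\frac{dz}{2\pi \mathrm i}\,\frac{(1+z)\log(1+B\varphi)}{z(1-z)}\,g(z),\qquad g(z)=\frac{qz}{(1+z)(r-z)}.\tag{3.9}$$

We have

$$g(z)-g(w)=\frac{q(z-w)(r+wz)}{(1+z)(r-z)(1+w)(r-w)}.$$

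After subtracting $g(w)\gamma$ from (3.9), we can thus factor out $\varphi'/\varphi$ and integrate by parts. With $J_w=\rho-g(w)/L$, the result is the identity

$$\lambda-J_w\gamma=\frac{q(r+ww')}{L(L-M)(1+w)(r-w)}\oint\frac{dz}{2\pi \mathrm i}\,\frac{-\mathrm{Li}_2(-B\varphi)}{(w'-z)^2}.\tag{3.10}$$

Now put $b=\kappa/(1-2\rho)$, $z=u\,e^{\mathrm iy/(b\sqrt L)}$ and $\beta=B\varphi(u)$. Taylor expansion gives $B\varphi(z)\to\beta e^{-y^2/2}$ and $(w'-z)/(r-u)\to1$ at fixed $y$. On the whole circle,

$$\left|\frac{\psi(z)}{\psi(u)}\right|=\left|\frac{1-u}{1-z}\right|^K\le e^{-cy^2},\qquad |r-z|,\ |w'-z|\ge r-u.$$

Dominated convergence applies to (3.5) and (3.10), uniformly for $\beta$ in a small complex disc. It gives

$$\kappa\sqrt{2\pi L}\,\gamma\to-\mathrm{Li}_{3/2}(-\beta),\qquad \frac{\sqrt{2\pi}\,T_*}{s^2\kappa}(\lambda-J_w\gamma)\to-\mathrm{Li}_{5/2}(-\beta).\tag{3.11}$$

These are uniform limits of analytic functions, so they may be differentiated, and the first may be inverted near zero.

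The first derivative shows that $J-J_w=O(\sqrt L/T_*)$. Replacing $g(w)$ by $g(u)$ makes an error of the same order, since $g'=O(\delta^{-2})$ on $[w,u]$. Hence

$$J=\rho-\frac{G(\rho)}L+O\Big(\frac{\sqrt L}{T_*}\Big),\qquad G(\rho)=\frac{q\rho(1-\rho)}{(1+r)\delta},\qquad G''(\rho)=\frac{2s^2}{\delta^3}.\tag{3.12}$$

Put $\tilde\lambda(\gamma)=\lambda(\gamma)-J\gamma$. Define $\mathcal G$ near zero by $\mathcal G(-\mathrm{Li}_{3/2}(-\beta))=\mathrm{Li}_{3/2}(-\beta)-\mathrm{Li}_{5/2}(-\beta)$. This is the Derrida–Lebowitz function [7] with its linear term removed. Uniformly on a fixed complex disc $|\theta|\le\theta_0$, we obtain

$$T_*\,\tilde\lambda(\theta/\sqrt L)=\frac{s^2\kappa}{\sqrt{2\pi}}\,\mathcal G(\sqrt{2\pi}\,\kappa\theta)+o(1).\tag{3.13}$$

Since $\mathcal G(y)=2^{-5/2}y^2+O(y^3)$, the variance is

$$D\sim\frac{\sqrt\pi}2\,\frac{s^2\kappa^3}{\delta^3L^{3/2}}.\tag{3.14}$$

### 3.3. Finite-Size Scaling

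We now let $(\rho-\rho_c)\sqrt L/s\to x\in\mathbb R$. Take the contour $z=r\,e^{-p/(b\sqrt L)}$ with $\operatorname{Re}p=1$, and put $\beta=Bqb\sqrt L\,\psi(r)/r$. Since $b\sqrt L\log(u/r)\to x$, we have

$$B\varphi(z)\to\frac\beta p\,e^{p^2/2+xp},\qquad \frac{g(z)}{s\sqrt L}\to\frac1p.$$

A Gaussian bound holds as before, now using $|r-z|\ge c/\sqrt L$. Let $S_j$ be normal with mean $jx$ and variance $j$. Laplace inversion gives

$$\int\frac{dp}{2\pi \mathrm i}\,\frac{e^{j(p^2/2+xp)}}{p^{n+1}}=\frac{\langle S_j^{\,n}\,\mathbf 1_{S_j>0}\rangle}{n!}.$$

Therefore (3.5) and (3.9) yield, uniformly for small complex $\beta$,

$$s\sqrt L\,\gamma\to-\sum_{j\ge1}\frac{(-\beta)^j}{j!}\langle S_j^{\,j-1}\mathbf 1_{S_j>0}\rangle,\qquad L(\rho\gamma-\lambda)\to-\sum_{j\ge1}\frac{(-\beta)^j}{j\cdot j!}\langle S_j^{\,j}\mathbf 1_{S_j>0}\rangle.\tag{3.15}$$

This pair contains the scaling function of every cumulant. Let $\Phi$ be the standard normal distribution function, and put

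$$f(x)=x+\Phi'(x)/\Phi(x).$$

The first two orders in $\beta$ give $\sqrt L(\rho-J)\to sf(x)$ and

$$\frac D{s^2}\to\frac{\Phi(\sqrt2x)-(f(x)-x)\big[2x\Phi(\sqrt2x)+\sqrt2\,\Phi'(\sqrt2x)\big]}{\Phi(x)^2}.\tag{3.16}$$

At the critical point this ratio is $2-4\sqrt2/\pi$, for every transmission rate.

Next we consider the width of the jam, for $N<L/2$. At $i=L-y$, the first term of (2.2) exceeds the second by

$$V(y)=N-y-[Q(t-y)-Q(t-L+y)].$$

We have $V(0)\ge0>V(L)$, $|V(y+1)-V(y)|\le1$ and $V(y+2)\le V(y)$. If $y_*$ is the first point with $V<0$, then $V\le0$ from $y_*-1$ onward.

Beyond distance $y_*$, the configuration is thus a copy of part of the record and has no adjacent cars. For $y\le y_*-2$, the occupation is $1-\sigma_{t-y}$, so each pair $00$ in the record gives a blocked car. The width therefore differs from $y_*$ by at most a constant plus the length of the longest alternating stretch of the record.

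Standard exponential bounds for the two-state chain $P$ give two facts outside an event of probability $O(L^{-3})$. Alternating stretches have length $O(\log L)$, and every stretch of $y$ letters has $\rho_cy+O(\sqrt y\log L)$ ones. These facts also hold under $\pi$, because $P(k\le M)$ is bounded below in the critical region, so that $\pi\le CP$.

With $k$ the number of ones in the record, we get $V(y)=N-k-(1-2\rho_c)y+O(1+\sqrt y\log L)$ for $y\le L/2$. The width is therefore

$$\frac{N-k}{1-2\rho_c}+O(L^{1/4}\log^2L).$$

Under $P$, the variable $(N-k)/(s\sqrt L)$ converges to $S_1$, together with its moments. By (3.1), its limit under $\pi$ is $S_1$ conditioned to be positive. This law has mean $f(x)$ and variance $f'(x)$.

Collecting these results, we obtain the three scaling functions sought in [2]:

$$\sqrt L\,(1-v)\to\frac s{\rho_c}f(x),\qquad \frac h{\sqrt L}\to\sqrt{\frac r{1-r^2}}\,f(x),\qquad \frac{\Delta h^2}L\to\frac r{1-r^2}\,f'(x).\tag{3.17}$$

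This proves the exponent $-1/2$ and excludes a logarithmic factor in $\Delta h^2$.

### 3.4. Relaxation Time

We drive two copies of the system with the same $\omega$. If any two copies merge within time $T$ with probability at least $c$, then repetition gives $t_{\rm mix}=O(T)$.

We always have $t_{\rm mix}\ge cL$. Indeed, a given site may start in the middle of a block of cars or of a block of holes, and it then keeps its state for $M/2-O(1)$ steps.

By passing to subsequences, it suffices to treat two cases: $\delta\sqrt L$ is bounded above, or $\delta\sqrt L\to\infty$.

**Flow-constant phase and critical region.** Here $M\ge\rho_cL-C\sqrt L$. Run the unrestricted process with the same $\omega$. In each run of consecutive ones of $\omega$, it makes the largest possible number of nonadjacent passages. In any time interval, a solution of (2.3) therefore makes at most one passage more than it does.

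Consider the event that the unrestricted process makes at most $M-2$ passages in every $L-1$ consecutive steps within $[1,3L]$. By the functional central limit theorem, its probability is bounded below. On this event both copies obey $\sigma_t=\omega_t(1-\sigma_{t-1})$ for $L\le t\le3L$.

Except with exponentially small probability, $\omega_t=0$ for some $t\in[L,2L]$. The two copies then make the same passages from that time to $3L$, so their records merge. Hence $t_{\rm mix}\asymp L$.

From now on $\delta\sqrt L\to\infty$, so that $T_*/L\to\infty$.

**Roughness in the steady state.** Let $I_T=\{T-L+1,\dots,T\}$. Let $W_T$ be the maximum minus the minimum of $Q(t)-Jt$ on $I_T$.

Up to bounded factors, $\pi$ gives a record with $k\le M$ ones the weight $(r/q^2)^k$, so we may use these weights for tail bounds. There are $\binom{L-k}k$ such records. The ratio of the total weights at $k+1$ and $k$ is

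$$\frac{r(L-2k)(L-2k-1)}{q^2(k+1)(L-k)}.$$

This is $1+O(1/L)$ at $k=\lfloor\rho_cL\rfloor$, and its logarithm increases by at least $1/L$ when $k$ decreases by one. Since $M\le\rho_cL$, we get $\Pr(M-k\ge j)\le Ce^{-cj^2/L}$.

Given $k$, the record followed by a zero is a uniform ordering of $k$ blocks $10$ and $L-2k$ blocks $0$. The fraction of blocks $10$ among those not yet read is a martingale. Its increments are $O(1/L)$ during the first half of the reading. Azuma's maximal inequality, applied from both ends, gives Gaussian tails on the scale $\sqrt L$ for the deviation of $Q$ from slope $k/L$.

Finally, $M-LJ=o(\sqrt L)$ by (3.12). Thus, in the steady state,

$$\Pr(W_T>y\sqrt L)\le Ce^{-cy^2}.\tag{3.18}$$

**Optimal paths.** Equation (2.3) is a shortest-path problem on the time axis. A step of length $1$ ending at $t$ costs $\omega_t$, a step of length $2$ costs $1$, and a *long* step of length $L$ costs $M$.

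A *crossing* is a path $\Gamma$ that starts in $I_0$, leaves $I_0$ at its first step and ends in $I_T$. For $T\ge L$ and $t\in I_T$, the value $Q(t)$ is the minimum, over crossings ending at $t$, of the initial value of $Q$ plus the cost. Define the *excess* of a crossing by

$$\mathcal E(\Gamma)=\operatorname{cost}(\Gamma)-J|\Gamma|,$$

where $|\Gamma|$ is its duration. For each $t\in I_T$, take the least excess of a crossing ending at $t$. Let $X_T$ and $Y_T$ be the smallest and the largest of these $L$ numbers.

Comparison with a stationary solution gives $0\le Y_T-X_T\le W_0+W_T$, where both terms obey (3.18). Moreover, up to the initial values, $Q(nT)-JnT$ lies between a sum of $n$ independent copies of $X_T$ and a sum of $n$ independent copies of $Y_T$. Letting $n\to\infty$ in (2.4) gives

$$\langle e^{\gamma X_T}\rangle\le e^{T\tilde\lambda(\gamma)}\le\langle e^{\gamma Y_T}\rangle\qquad(\gamma>0),\tag{3.19}$$

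with $X_T$ and $Y_T$ exchanged for $\gamma<0$.

Take $\gamma=\pm\theta_0/\sqrt L$ and use (3.13). Markov's inequality bounds the upper tail of $X_T$ and the lower tail of $Y_T$. Together with the bound on $Y_T-X_T$, this gives

$$\Pr(|X_T|+|Y_T|>y\sqrt L)\le Ce^{-cy}\qquad(L\le T\le2T_*).\tag{3.20}$$

If instead $T/T_*\to\infty$, then $DT/L\to\infty$ by (3.14), and $T\tilde\lambda(\theta/\sqrt{DT})\to\theta^2/2$ by (3.13). All exponential moments of $(Y_T-X_T)/\sqrt{DT}$ tend to $1$. By the Cauchy–Schwarz inequality, the two outer terms of (3.19) then have the same limit $e^{\theta^2/2}$. Hence

$$X_T/\sqrt{DT}\ \text{ and }\ Y_T/\sqrt{DT}\ \text{ converge to the standard normal law.}\tag{3.21}$$

We shall vary the cost $M$ of a long step by $O(\sqrt L)$, keeping $\omega$ fixed and changing $J$ accordingly. This changes $\delta$ only by a factor $1+o(1)$. There is therefore a constant $R$, independent of the constant in $O(\sqrt L)$, with the following property. For each such cost, each $T\in[4L,T_*]$, each $t_0\in I_0$ and large $L$, with probability at least $0.99$:

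- (a) every crossing has excess at least $-R\sqrt L$;
- (b) every point of $I_T$ is the end of a crossing with excess at most $R\sqrt L$;
- (c) $t_0$ is the start of a crossing with excess at most $R\sqrt L$.

Statements (a) and (b) follow from (3.20). For (c), first take one long step, whose excess is $o(\sqrt L)$. Then apply (b) with time reversed, which preserves the law of the costs.

**Every initial state becomes flat.** Take $T=\lfloor T_*\rfloor$ and $m=\lceil A\sqrt L\rceil$, with a constant $A\ge R$. For $j=0,1,2,3$, let $J_j$ and $\mathcal E_j$ correspond to the cost $M+jm$. Put $\ell_j=T(J_{j+1}-J_j)/m$ for $j\le2$. Equation (3.12) gives

$$\frac{J_{j+1}-J_j}m=\frac{1+o(1)}L,\qquad \ell_j-\ell_{j+1}=2s^2A+O(1/A)+o(1).$$

Fix $A$ so large that $\ell_0-\ell_1\ge10$. Let $\ell(\Gamma)$ be the number of long steps of $\Gamma$. Since $|\Gamma|$ is within $L$ of $T$,

$$\left|\frac{\mathcal E_{j+1}(\Gamma)-\mathcal E_j(\Gamma)}m-\big(\ell(\Gamma)-\ell_j\big)\right|\le2.\tag{3.22}$$

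Take any initial record. Let $t_0$ minimize $Q(t)-Jt$ on $I_0$, and subtract a constant to make this minimum zero. With probability at least $0.96$, statements (a)–(c) hold for all four costs. We work on this event.

Given $t\in I_T$, choose a crossing $\Gamma$ ending at $t$ with $\mathcal E_0(\Gamma)\le R\sqrt L$. Choose a crossing $\Gamma'$ starting at $t_0$ with $\mathcal E_2(\Gamma')\le R\sqrt L$. By (a) and (3.22),

$$\ell(\Gamma)\ge\ell_0-4,\qquad \ell_2-4\le\ell(\Gamma')\le\ell_1+4.$$

Thus $\ell(\Gamma)\ge\ell(\Gamma')+2$. Applying (3.22) again gives $\mathcal E_0(\Gamma')\le C\sqrt L$.

The two paths must meet. The starting points of the long steps of $\Gamma$ are at least $L$ apart. At most one lies in $I_0$, and at most one lies strictly inside each long step of $\Gamma'$. Some starting point in $[1,T-L]$ is therefore a point of $\Gamma'$, or the midpoint of one of its steps of length $2$. In the latter case we split that step in two, at an extra cost of at most $1$.

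Exchange the parts of the two paths after their common point. One new crossing joins $t_0$ to $t$. The other has excess at least $-R\sqrt L$ by (a), so the first has excess at most $C\sqrt L$. It follows that $-R\sqrt L\le Q(t)-Jt\le C\sqrt L$ on all of $I_T$. From every initial state, therefore,

$$\Pr\big(W_{\lfloor T_*\rfloor}\le C\sqrt L\big)\ge0.96.\tag{3.23}$$

**Flat states merge.** Two copies $Q,Q'$ both satisfy the bound in (3.23) with probability at least $0.92$. Restart the clock and subtract constants, so that $Q(t)-Jt$ and $Q'(t)-Jt$ lie in $[0,C\sqrt L]$ on $I_0$. Take any $T$ with $T/T_*\to\infty$.

If the records differ at time $T$, there are $t,t'\in I_T$ with $(Q-Q')(t)<(Q-Q')(t')$. Take an optimal crossing for $Q(t)$ and one for $Q'(t')$. These have no common point $t''$, since optimality would give

$$(Q-Q')(t)\ge(Q-Q')(t'')\ge(Q-Q')(t').$$

They therefore use disjoint sets of the variables $\omega$. Each has excess at most $Y_T+C\sqrt L$. If $Y_T\le-C\sqrt L$, the decreasing event $\{X_T\le0\}$ thus occurs twice on disjoint sets of variables.

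The van den Berg–Kesten inequality [9] states that, for finitely many independent binary variables, the probability of such a double occurrence of a monotone event is at most the square of the probability of the event. With (3.21) we get

$$\Pr(\text{records differ at time }T)\le\Pr(Y_T>-C\sqrt L)+\Pr(X_T\le0)^2\to\tfrac34.$$

Hence $t_{\rm mix}=O(T)$ whenever $T/T_*\to\infty$. This implies $t_{\rm mix}=O(T_*)$, since otherwise the choice $T\approx\sqrt{t_{\rm mix}T_*}$ would give a contradiction along a subsequence.

**A queue does not flatten sooner.** Start with all cars queued behind the blockage, so that we may take $Q=0$ on $I_0$. For a new large constant $A$, put $m=\lceil A\sqrt L\rceil$ and $T=\lfloor T_*/A^2\rfloor$. By (3.12), the flows for the costs $M\pm m$ are

$$J\pm m\alpha+O(A^2\sqrt L/T_*),\qquad \alpha=\frac1L-\frac{G'(\rho)}{L^2}=\frac{1+o(1)}L.$$

Apply (a) to these two costs. With probability at least $0.98$, every crossing satisfies

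$$\mathcal E(\Gamma)\ge m\,\big|\alpha|\Gamma|-\ell(\Gamma)\big|-C\sqrt L,$$

where $C$ does not depend on $A$.

Choose $t\in I_T$ such that $\alpha t$ is at distance at least $1/3$ from the integers. Since $\ell(\Gamma)$ is an integer and $m\alpha<J$, any crossing from $t_0\le0$ to $t$ has

$$\operatorname{cost}(\Gamma)-Jt=\mathcal E(\Gamma)+J|t_0|\ge m/3-C\sqrt L.$$

On the other hand, (c) with $t_0=0$ gives a point $t'\in I_T$ with $Q(t')-Jt'\le R\sqrt L$. Thus $W_T\ge(A/3-C-R)\sqrt L$ with probability at least $0.97$.

For large $A$, this event has probability below $0.01$ in the steady state, by (3.18). It is determined by the configuration at time $T-L$ and the later values of $\omega$. Hence $t_{\rm mix}>T-L\ge cT_*$.

Combining the two cases, we conclude that

$$\boxed{\ t_{\rm mix}\asymp L+L^{5/2}(\rho_c-\rho)_+^3\ }\tag{3.24}$$

for large $L$ and all $\varepsilon\le\rho\le1/2$, with constants depending only on $r$ and $\varepsilon$.

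## 4. Summary and Discussion

We have computed every cumulant of the flow through a blockage in the rule-184 automaton, and determined the order of the mixing time. The three regimes are as follows.

| | Free and jam phases | Critical region | Flow-constant phase |
|---|---|---|---|
| Finite-size correction to $J$ | order $L^{-1}$ | order $L^{-1/2}$ | $O(e^{-cL})$ |
| Variance $D$ | order $L^{-3/2}$, eq. (3.14) | eq. (3.16) | tends to $s^2$ |
| Higher cumulants | KPZ form (3.13) | eq. (3.15) | renewal form (3.2) |
| Mixing time | order $L^{5/2}$ | order $L$ | order $L$ |

Freely moving traffic thus relaxes much more slowly than traffic at the transition. The exponent $5/2$ has a simple reading. If the time axis is cut into laps of length $L$, eq. (2.3) becomes a growth rule for an interface of $L$ sites, each updated once per lap. KPZ relaxation takes $L^{3/2}$ laps, and each lap takes $L$ steps. A link of this kind between delay equations and KPZ growth was noted in other settings [10, 11].

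The closest exact work is that of Schütz [5], who used a generalized Bethe ansatz for the sublattice update, and of Hinrichsen and Sandow [6], who used matrix products. Our static results (3.1) and (3.17) are counterparts of their steady-state results for the fully parallel update. They also extend [4] beyond half filling and make exact the rounding studied in [3]. The flow fluctuations and the law (3.24) go beyond these works.

Several methods are borrowed. The parametric contour-integral treatment of Bethe equations follows [7], and the work of Derrida and Evans on a moving defect [12]. Controlling optimal paths through stationary systems at nearby concentrations is an idea from last-passage percolation [13], as is the use of the van den Berg–Kesten inequality against disjoint geodesics [14]. Geodesic coalescence also underlies [8]. Our argument needs no estimates from planar last-passage percolation, because (3.19) transfers the exact long-time solution to finite times.

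We have not determined the constants in (3.24) or the exact spectral gap. The reduction (2.3) relies on deterministic motion away from the blockage, so it does not apply to the stochastic blockage problem of Janowsky and Lebowitz [15].
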